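# The importance of calorimeter pointing for highly-boosted jet mass

Claude

*Autonomous unpublished manuscript*

## Abstract

When a boosted jet is narrower than a hadronic shower, its mass is usually built from tracks and rescaled by the calorimeter energy. The resolution is then limited by fluctuations in the neutral energy of each prong, and existing remedies rely on resolving the prongs in the calorimeter. In this paper, we show that resolving them is unnecessary. We define a centroid-assisted mass, which uses only the tracks, the jet energy, and the center of gravity of the calorimeter deposit. Given the exact centroid, it equals the all-particle mass for jets of up to three partons, whatever their neutral fractions. For more partons, we bound its error jet by jet. We then determine how the best resolution of any algorithm scales in a model of Gaussian showers with stochastic fluctuations. For two or three prongs it degrades as $p_T^{1/2}$, and the new observable attains this rate. With the calorimeter alone, or with four or more prongs, it degrades as $p_T^{3/2}$. In the same model, shrinking the cells from 0.022 to zero improves the new observable by only about 1%. All results are analytic, and hadronization corrections and full detector effects remain to be evaluated.

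## 1 Introduction

The decay products of a multi-TeV $W$, $Z$, or top quark are separated by angles of order $m/p_T$, which can be well below the size of a hadronic shower. Trackers resolve such angles but miss neutral particles. Coleman et al. [1] quantified the cost in simulation. They found that neutral particles matter most when mass resolution drives the discrimination. At $p_T=5$ TeV, their most ambitious detector, with cells at least ten times finer than a CMS-like one, improved $W$ vs. $Z$ rejection by about two orders of magnitude.

The standard response to coarse calorimetry is to rescale well-measured constituents by the calorimeter energy [2–5]. Later methods tune this rescaling [6] or apply it per subjet or per cluster [7–9]. Prongs that share a cluster still receive a common factor, so their relative neutral fluctuations survive. Bressler et al. [10] argued that this is a fundamental limitation once a jet is narrower than a shower, since no cell size can then separate the prongs. Cell size has also been studied in full simulation [11], and learned reconstruction can extract neutral energy from overlapping showers [12, 13]. Information limits have been derived for single-particle energies [14], but we know of none for the mass of an unresolved jet.

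This paper addresses the problem in two steps. First, we show at truth level that two more numbers, the coordinates of the jet centroid, remove the neutral fluctuations of two- and three-prong jets exactly. A centroid can be located far more precisely than a shower is wide, so these jets evade the limitation of Ref. [10]. Second, we derive limits in a detector model that apply to every algorithm, including learned ones, and show that the centroid reaches them.

Several ingredients have precedents. Inferring unseen energy from a known total direction underlies the collinear approximation for $\tau$ pairs [15] and the corrected vertex mass [16]. Our circle fit is that of Kåsa [17], and our track reweighting is a calibration estimator from survey sampling [18]. The growing difficulty of measuring higher moments of a blurred source is known in optics [19]. To our knowledge, the observable, its cancellation of neutral fluctuations, and the optimal rates with their change at four prongs are new.

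In Sec. 2, we define the observable and the figures of merit. The truth-level results are in Sec. 3 and the detector-level results are in Sec. 4. We conclude in Sec. 5, leaving two derivations to the appendices.

## 2 General strategy

### 2.1 Jet kinematics

We treat all particles as massless. Relative to an axis near the jet, define
$$\omega_i=\frac{E_i+p_{\parallel i}}{2},\qquad x_i=\frac{p_{\perp i}}{\omega_i}\in\mathbb R^2,\qquad Q=\sum_i\omega_i,\qquad z_i=\frac{\omega_i}{Q}.$$
For a narrow central jet, $Q\simeq p_T$ and $x_i$ is the position in the rapidity-azimuth plane. Since $2p_i\cdot p_j=\omega_i\omega_j|x_i-x_j|^2$, the mass is exactly
$$m^2=Q^2V,\qquad V=\sum_i z_i|x_i-\bar x|^2,\qquad \bar x=\sum_i z_ix_i. \tag{2.1}$$
A *prong* is a set of particles with a common $x$. For two prongs with separation $\theta$ and fractions $z$ and $1-z$, we write $v=z(1-z)$, so that $m^2=Q^2v\theta^2$.

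### 2.2 Mass observables

By "tracks" we mean any subset of the particles whose directions are measured precisely. It may include photons or omit charged particles. Let $w_i$ be the measured track momenta normalized to $\sum_iw_i=1$, with $w_i=0$ for all other particles. Let $\bar x_w=\sum_iw_ix_i$. The calorimeter supplies $Q$ and a measured centroid
$$X=\bar x+e,$$
where $e$ is the *pointing error*.

For any point $c$, define
$$R_c^2=\sum_iw_i|x_i-c|^2,\qquad r(x)=|x-c|^2-R_c^2.$$
We fit a circle to the tracks by choosing $c$ to minimize $\sum_iw_ir(x_i)^2$. With $u_i=x_i-\bar x_w$, this is a linear problem:
$$2C_w(c-\bar x_w)=\sum_iw_i|u_i|^2u_i,\qquad C_w=\sum_iw_iu_iu_i^T. \tag{2.2}$$
If $C_w$ is singular, we take the solution closest to $\bar x_w$. For two prongs, this is their midpoint. The **centroid-assisted mass** is
$$m_{\rm CA}^2=Q^2\left(R_c^2-|X-c|^2\right). \tag{2.3}$$
It requires no subjet finding. Replacing $X$ by $\bar x_w$ in Eq. (2.3) gives the usual track-assisted mass [5].

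### 2.3 Figures of merit

Along a one-parameter family of jets, the *calibrated resolution* of an estimator $\tilde m$ is $\sqrt{{\rm Var}\,\tilde m}\,/\,|d\langle\tilde m\rangle/dm|$. If the family has parameter $\eta$ and total Fisher information $\mathcal I$, the Cramér–Rao inequality bounds this below by $|dm/d\eta|/\sqrt{\mathcal I}$ for any estimator, biased or not.

Over a set of jets $\mathcal K$, the *best achievable error* is
$$\delta=\inf_{\tilde m}\ \sup_{\mathcal K}\ \left\langle(\tilde m^2/m^2-1)^2\right\rangle^{1/2}. \tag{2.4}$$

## 3 Performance impact of the jet centroid

For any $c$, the parallel-axis theorem gives $V=\sum_iz_i|x_i-c|^2-|\bar x-c|^2$. Subtracting Eq. (2.3) and using $\sum_iw_ir(x_i)=0$, we obtain
$$\frac{m^2-m_{\rm CA}^2}{Q^2}=\sum_i(z_i-w_i)\,r(x_i)+2d\cdot e+|e|^2,\qquad d\equiv\bar x-c. \tag{3.1}$$
This identity holds for every jet. Neutral fluctuations enter only through the first term, and shower positions only through $e$. In this section we set $e=0$.

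### 3.1 Two- and three-prong jets

**Result 1.** *Suppose a jet has at most three prongs, which do not lie on a line if there are three, and each prong contains a track. Then $m_{\rm CA}=m$, whatever the neutral fractions and the measured track momenta.*

A circle passes through the prongs, so the fit achieves $\sum_iw_ir(x_i)^2=0$. Every prong has positive weight, so $r$ vanishes on each of them, and Eq. (3.1) gives the result. For two prongs, Eq. (2.3) reads simply
$$m_{\rm CA}^2=-Q^2(X-x_1)\cdot(X-x_2).$$

The same information restores jet shapes. With $C_w^+$ the pseudo-inverse, reweight the tracks as
$$w_i'=w_i\left[1+u_i\cdot C_w^+(X-\bar x_w)\right].$$
Under the conditions of Result 1, these weights sum to one and have centroid $\bar x$. Barycentric coordinates are unique, so the total weight on each prong is its true momentum fraction. Every observable that depends only on the energy flow, such as $N$-subjettiness, then takes its all-particle value.

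Result 1 cannot be extended to a generic fourth prong. If $k\ge4$ prongs lie on no common circle, the vector $(|x_j|^2)_j$ is not a linear combination of the constant vector and the two coordinate vectors. There are then numbers $h_j$ with
$$\sum_jh_j=0,\qquad\sum_jh_jx_j=0,\qquad\sum_jh_j|x_j|^2\ne0. \tag{3.2}$$
Shifting the neutral energies in proportion to $h_j$ changes the mass while leaving the tracks, $Q$, and $\bar x$ fixed.

### 3.2 Jets with additional radiation

In the track-function formalism [20], parton $i$ gives a random fraction $\xi_i\in(0,1]$ of its momentum to tracks. Thus $w_i=z_i\xi_i/\bar\xi$, where $\bar\xi=\sum_iz_i\xi_i$. Define the all-particle jet shape
$$\mathcal A=\inf_{c',R}\sum_iz_i\left(|x_i-c'|^2-R^2\right)^2,$$
which measures how far the jet is from lying on a circle.

**Result 2.** *For any number of partons and any $\xi_i\in(0,1]$,*
$$\left(m^2-m_{\rm CA}^2\right)^2\le Q^4\left(\sum_i\frac{z_i}{\xi_i}-1\right)\mathcal A. \tag{3.3}$$

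Applying Cauchy–Schwarz to Eq. (3.1) gives
$$\Big(\sum_i(z_i-w_i)r(x_i)\Big)^2\le\sum_i\frac{(z_i-w_i)^2}{w_i}\ \sum_iw_ir(x_i)^2.$$
The first factor equals $\bar\xi\sum_iz_i/\xi_i-1$. The second is the minimum of the circle fit, which is at most $\mathcal A/\bar\xi$ because $w_i\le z_i/\bar\xi$. Multiplying and using $1/\bar\xi\ge1$ gives Eq. (3.3).

The average of this bound involves only the moments $\langle1/\xi\rangle$, which are finite for the track-function fits of Ref. [6]. Apart from a set of zero phase-space measure, $\mathcal A$ vanishes for up to three partons. At those multiplicities, the track functions integrate to one and drop out of the cross section. The distributions of $m_{\rm CA}$ and $m$ are therefore identical

- through $\mathcal O(\alpha_s)$ for $W$ and $Z$ jets,
- at tree level for top jets, and
- through $\mathcal O(\alpha_s^2)$ for quark and gluon jets.

The track-assisted mass, by contrast, depends on the track functions already for two partons.

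### 3.3 Summary of truth-level results

It is useful to see what survives at hadron level. The quantities $\omega$, $\omega x$, and $\omega|x|^2=2(E-p_\parallel)$ are linear in the four-momentum. Hence $\omega r(x)=2n\cdot p$ for a four-vector $n$, and one finds $n^2=-R_c^2$. For exact track momenta, Eq. (3.1) becomes
$$m^2-m_{\rm CA}^2=2Q\,n\cdot K, \tag{3.4}$$
where $K$ is the total untracked four-momentum.

For two narrow prongs, $n$ is nearly orthogonal to both, so in the rest frame it is transverse to the decay axis. Neutral momentum *along* that axis, which is of order $m$ and broadens the track-assisted mass, has cancelled. Only a transverse component $K_n$ remains. For $R_c\simeq\theta/2$, it shifts the mass by about $|K_n|/(2\sqrt v)$, or 1.4% per GeV for a $W$ jet with $z=1/4$. We have not computed the distribution of $K_n$.

## 4 Performance impact of shower size and granularity

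### 4.1 Detector model

We represent showers by energy spots, as in fast simulations [21]. A calorimeter with stochastic term $a$ records $N=Q/a^2$ equal spots, with $Q$ in GeV. The spot positions are independent, with density
$$p(y)=\sum_jz_j\,\phi_s(y-x_j), \tag{4.1}$$
where $\phi_s$ is a Gaussian of width $s$ per axis. The spots do not depend on the track fractions, and $X$ is their mean position. We treat $Q$ as known, since its uncertainty affects every method alike.

Each spot is recorded at the center of a square cell of side $\Delta$. In App. B, we show that $X$ is unbiased and that its variance along a unit vector $t$ is
$$\sigma_X^2=\frac1N\left(s^2+\frac{\Delta^2}{12}+t\cdot Ct\right), \tag{4.2}$$
both up to corrections proportional to $q=e^{-2\pi^2s^2/\Delta^2}$. Here $C$ is the covariance matrix of the true energy flow.

For numerical examples, we take $a=0.45$ and $\Delta=0.022$ from the CMS-like scenario of Ref. [1]. We take $s=0.041$, which matches the 95% containment angle of 0.1 in Ref. [10]. Then $q<10^{-29}$, and sending $\Delta\to0$ reduces $\sigma_X$ by at most 1.2%.

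Below we set $\Delta=0$ unless stated otherwise. Binning only discards information, so all lower bounds hold for every cell size.

### 4.2 Results using tracks and calorimeter

Could a more elaborate use of the calorimeter image beat the centroid? Consider two prongs, and vary their neutral energies at fixed tracks and fixed $Q$. Measuring $m$ then amounts to measuring $z$. The centroid gives $\hat z=(X-x_2)\cdot(x_1-x_2)/\theta^2$, and $m_{\rm CA}^2=Q^2\theta^2\hat z(1-\hat z)$ up to a term quadratic in $e$.

**Result 3.** *Let $\lambda=\theta^2/s^2$. The estimate $\hat z$ is unbiased, with variance $(v+1/\lambda)/N$. Every estimator of $z$ has calibrated variance at least $1/(NI)$, where*
$$I\le\min\left\{\frac{1-e^{-\lambda/4}}{v},\ \ e^{-v\lambda/2}\left(e^{z\lambda}+e^{(1-z)\lambda}-2\right)\right\}. \tag{4.3}$$
*The variance of $\hat z$ exceeds this limit by a factor of at most $3/(8v)$ for all $\lambda$, and the factor tends to one as $\lambda\to0$.*

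The variance of $\hat z$ follows from Eq. (4.2) with $t\cdot Ct=v\theta^2$. For the lower bound, write $f_j(y)=\phi_s(y-x_j)$. The Fisher information per spot is $I=\int(f_1-f_2)^2/p$, and we will use
$$\int f_1^\alpha f_2^{1-\alpha}=e^{\lambda\alpha(\alpha-1)/2}.$$
Since $v(f_1-f_2)^2=(f_1-p)(p-f_2)$, Cauchy–Schwarz gives
$$vI=1-\int\frac{f_1f_2}{p}\le1-\left(\int\sqrt{f_1f_2}\right)^2=1-e^{-\lambda/4}. \tag{4.4}$$
This is the first bound in Eq. (4.3). The second follows by inserting $p\ge f_1^zf_2^{1-z}$ into the definition of $I$ and expanding the square.

With $\gamma=\lambda/4$ and $4v\le1$, the ratio of variances obeys
$$(v+1/\lambda)\,I\le\frac1{4v}\left(1+\frac1\gamma\right)\left(1-e^{-\gamma}\right)\le\frac3{8v}.$$
The last step uses $1-e^{-\gamma}\le\gamma/(1+\gamma/2)$ for $\gamma\le2$, and $1+1/\gamma\le3/2$ otherwise. As $\lambda\to0$, the second bound in Eq. (4.3) is $\lambda+\mathcal O(\lambda^2)$, so the ratio tends to one. This establishes Result 3.

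For $1/4\le z\le3/4$, no algorithm can therefore improve on the calibrated resolution of the centroid by more than $\sqrt2$, at any boost and with arbitrarily fine cells. To first order in $e$, the mass resolution is
$$\frac{\sigma(m_{\rm CA})}{m}=\frac{|1-2z|}{2\sqrt v}\,\frac{Q\sigma_X}{m}, \tag{4.5}$$
with $\sigma_X$ taken along the line joining the prongs. In App. A, we show that $m_{\rm CA}$ is also asymptotically optimal for three prongs.

### 4.3 Results using partial information

We now compare different sets of inputs, and we let algorithms exploit the track functions as well. Place $k\ge2$ prongs at $x_j=\theta\hat x_j$, where $\theta\le s$ now denotes an overall angular scale. Let $(\hat x_j,z_j)$ range over a fixed compact set $\mathcal K$ with nonempty interior. On $\mathcal K$, the prongs are distinct, all $z_j>0$, and for $k=3$ the prongs do not lie on a line.

The tracker reports $x_j$ and $z_j\xi_j$. The $\xi_j$ are independent, with arbitrary fixed probability densities on $(0,1)$.

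**Result 4.** *Let $b=s/\theta\ge1$ and $N\ge2$. Up to constant factors that depend only on $\mathcal K$ and the track functions, the best achievable error $\delta$ is as follows.*

| Inputs | $k=2,3$ | $k\ge4$ |
|---|---|---|
| Tracks and $Q$ | $1$ | $1$ |
| Calorimeter | $\min\{1,\,b^2/\sqrt N\}$ | $\min\{1,\,b^2/\sqrt N\}$ |
| Tracks and calorimeter | $\min\{1,\,b/\sqrt N\}$ | $\min\{1,\,b^2/\sqrt N\}$ |

*The rate $b/\sqrt N$ is attained by $m_{\rm CA}$.*

The proof is in App. A. An entry of 1 denotes a floor that does not decrease with $N$. Since $\theta\sim m/Q$, the two nontrivial rates are
$$\frac b{\sqrt N}\sim\frac{a\,s\,Q^{1/2}}m,\qquad\frac{b^2}{\sqrt N}\sim\frac{a\,s^2\,Q^{3/2}}{m^2}.$$
For $W$, $Z$, and top decays, the combination of detectors is thus parametrically better than either alone. For four-prong decays it is not.

### 4.4 $W$ jets vs. $Z$ jets

Equation (3.1) also gives a tagging guarantee that does not use the spot model. Take two-prong decays with zero natural width and $1/4\le z\le3/4$. Label a jet as a $W$ if $m_{\rm CA}^2<(m_W^2+m_Z^2)/2$.

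Here $Q|d|\le m_Z/\sqrt3$, so a wrong label requires
$$Q|e|\left(\frac{2m_Z}{\sqrt3}+Q|e|\right)\ge\frac{m_Z^2-m_W^2}2,$$
which implies $Q|e|>8.1$ GeV. For a centered Gaussian pointing error of width $\sigma$ per axis, the efficiencies therefore obey
$$1-\epsilon_W,\ \ \epsilon_Z\ \le\ \exp\left[-\frac12\left(\frac{8.1\ {\rm GeV}}{Q\sigma}\right)^2\right]. \tag{4.6}$$
At 5 TeV, $\sigma=0.5$ mrad keeps both error rates below 1%, however wide the showers are. This is 1 mm at a radius of 2 m. For comparison, Eq. (4.2) gives 0.28 mrad.

This requirement suggests an interpretation of the findings of Ref. [1]. There, hadrons are discretized on a grid, so the cell size acts as a position error of $\Delta/\sqrt{12}$ that does not fall with energy. This error is 6.4, 2.9, and 0.58 mrad in the three scenarios, and only the finest comes close to 0.5 mrad. When showers share energy between cells, Eq. (4.2) applies instead. The full simulation of Ref. [11] likewise found no clear gain from cells finer than 0.022.

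### 4.5 Summary of detector results

The table below evaluates our formulas for the relative mass resolution of a two-prong $W$ jet with $z=1/4$.

| $Q$ | Rescaled tracks + photons [10] | Calorimeter alone, Eq. (A.2) | $m_{\rm CA}$, Eq. (4.5) | Tracks + calorimeter, Eq. (4.3) |
|---|---|---|---|---|
| 5 TeV | ≈ 7% | ≥ 2.5% | 1.02% | ≥ 0.85% |
| 10 TeV | ≈ 7% | ≥ 8.0% | 1.37% | ≥ 1.29% |
| 20 TeV | ≈ 7% | ≥ 23% | 1.90% | ≥ 1.86% |

The first entry in each row is the two-prong estimate $\sqrt2\,|z-\tfrac12|\,\delta f$ of Ref. [10]. We use their subjet neutral-hadron fluctuation $\delta f\approx0.2$ and neglect its energy dependence. The $m_{\rm CA}$ entries use $\Delta=0.022$, while the two lower bounds on the calibrated resolution allow any cell size and any algorithm. All entries omit hadronization corrections, constant terms, and the uncertainty on $Q$.

## 5 Conclusions and outlook

Neutral particles are essential for the mass resolution of boosted jets [1], but for two- and three-prong jets very little needs to be known about them. The tracks define a circle, and the position of the jet centroid within it fixes the mass. This removes the leading neutral fluctuations even when the prongs produce a single calorimeter cluster. In the Gaussian spot model, the resulting resolution scales as $p_T^{1/2}$, and no algorithm has a better rate. The limitation due to shower size reappears, in a precise form, at four prongs.

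Results 1 and 2 are kinematic, whereas Results 3 and 4 rely on Eq. (4.1). Real showers have narrow cores, which finer cells may exploit. The inequality in Eq. (4.4) holds for any profile, but the near-optimality of the centroid need not. Correlated shower fluctuations, misalignment, magnetic bending, and pileup all contribute to $e$. The hadronization term in Eq. (3.4) may be as large as the tabulated $m_{\rm CA}$ resolution or larger. The table is therefore not a performance forecast, and we have not derived ROC curves against QCD jets.

Two next steps follow. One is to test $m_{\rm CA}$ in full simulation. There it may help to restrict $c$ when the tracks lie nearly on a line, since Eq. (3.1) holds for any $c$ and a distant center amplifies the pointing error. The other is to treat the pointing resolution for multi-TeV jets as a calorimeter design goal alongside cell size.

## A Bounds for overlapping showers

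**A moment inequality.** We use a two-dimensional form of Lemma 9 of Wu and Yang [22]. Let $\rho$ be an energy flow with centroid at the origin and variance $V$, and let $\rho'$ be another energy flow. Define the moment tensors $M_n=\int x^{\otimes n}\,d(\rho'-\rho)$. The corresponding spot densities satisfy
$$\chi^2\equiv\int\frac{(p'-p)^2}p\le e^{V/2s^2}\sum_{n\ge1}\frac{\|M_n\|^2}{n!\,s^{2n}}. \tag{A.1}$$
To see this, note that Jensen's inequality gives $p(y)\ge\phi_s(y)\,e^{-V/2s^2}$. Then use
$$\int dy\,\frac{\phi_s(y-x)\,\phi_s(y-x')}{\phi_s(y)}=e^{x\cdot x'/s^2}$$
and expand the exponential. For a deformation of size $\eta$, the Fisher information per spot is the limit of $\chi^2/\eta^2$ as $\eta\to0$.

**Calorimeter alone.** Dilating a two-prong jet about its centroid by $1+\eta$ scales $m$ by the same factor. Its central moments $\mu_n=\theta^n[z(1-z)^n+(1-z)(-z)^n]$ change at the rate $n\mu_n$, and $\mu_1=0$. The calibrated resolution therefore obeys
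$$\frac{\sigma_m}m\ge\left[N\,e^{V/2s^2}\sum_{n\ge2}\frac{n^2\mu_n^2}{n!\,s^{2n}}\right]^{-1/2}. \tag{A.2}$$

**Three prongs.** At leading order in $1/N$, Eq. (3.1) gives
$${\rm Var}\,m_{\rm CA}^2=\frac{4Q^4}{N}\left(s^2|d|^2+d\cdot Cd\right).$$
For $d\ne0$, deform $z_j\to z_j+\eta h_j$ with $\sum_jh_j=0$ and $\sum_jh_jx_j=d$. Since all $|x_j-c|$ are equal, $dV/d\eta=-2|d|^2$. At fixed shape, Eq. (A.1) bounds the information per spot by $(|d|^2/s^2)[1+\mathcal O(\theta^2/s^2)]$. Every estimator of $m^2$ thus has calibrated variance at least
$$\frac{4Q^4s^2|d|^2}{N}\left[1-\mathcal O(\theta^2/s^2)\right],$$
which matches $m_{\rm CA}$ as $\theta/s\to0$.

**Upper bounds in Result 4.** Below, $L$ and $L'$ denote positive constants that depend only on $\mathcal K$ and the track functions, and that may change from line to line. On $\mathcal K$, the ratio $V/\theta^2$ is bounded above and away from zero, so a constant estimator gives $\delta\le L$.

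For spots $y_1,\dots,y_N$, the estimator
$$\tilde V=\frac1{N-1}\sum_{l}|y_l-X|^2-2s^2$$
is unbiased and has variance at most $Ls^4/N$. This gives $\delta\le Lb^2/\sqrt N$.

For $k\le3$, the first term of Eq. (3.1) vanishes and $|d|\le L\theta$. Also, $\langle|e|^2\rangle\le Ls^2/N$ and $\langle|e|^4\rangle\le Ls^4/N^2$. The error of $m_{\rm CA}$ is then at most $L(b/\sqrt N+b^2/N)$, which is at most $2Lb/\sqrt N$ when $b\le\sqrt N$.

**Lower bounds in Result 4.** We use Le Cam's two-point method [23]. Suppose the data from two jets with variances $V$ and $V'$ are within total variation distance $1/2$. Then any estimator misses by at least $|V'-V|/2$, with probability at least $1/4$, for one of the two jets. Its worst-case rms error is thus at least $|V'-V|/4$.

Start from an interior point of $\mathcal K$ and apply one of the following deformations. In each case, $\ell$ is an order below which all $M_n$ vanish.

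1. *Any $k$, with $\ell=1$.* Shift $z_j\to z_j+\eta h_j$ with $\sum_jh_j=0$. Since $V$ is a nonconstant polynomial in the $z_j$, the starting point and $h$ can be chosen so that $dV/d\eta\ne0$.
2. *$k\ge4$, with $\ell=2$.* Start from prongs on no common circle, and shift the $z_j$ using Eq. (3.2).
3. *Calorimeter alone, with $\ell=2$.* Dilate the jet about its centroid by $1+\eta$.

For all sufficiently small $\eta>0$, the deformed jet lies in $\mathcal K$ and
$$|V'-V|\ge L'\eta\,\theta^2,\qquad\|M_n\|\le L\,\eta\,n\,(L\theta)^n.$$
Because $\theta\le s$, Eq. (A.1) gives $\chi^2\le L\eta^2b^{-2\ell}$.

Now choose $\eta=\eta_0\min\{1,b^\ell/\sqrt N\}$. By Pinsker's inequality, the two calorimeter images are within distance $\sqrt{N\chi^2/2}$, which is at most $1/4$ for a small constant $\eta_0$.

In the first two cases, the track directions are unchanged and the track momenta are rescaled by factors $1+\mathcal O(\eta)$. Rescaling is continuous in $L^1$ for every probability density. The track data are therefore also within distance $1/4$ for small $\eta_0$, independently of $\theta$, $s$, and $N$.

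The total distance is at most $1/2$, so $\delta\ge L'\min\{1,b^\ell/\sqrt N\}$. Without the calorimeter image, the first deformation with $\eta=\eta_0$ gives $\delta\ge L'$. This covers every entry of Result 4.

## B Finite cell size

This appendix derives Sheppard's correction [24] with an explicit remainder. In one coordinate, a spot at $y$ is recorded at $y+g(y)$, where
$$g=\frac\Delta\pi\sum_{n\ge1}\frac{(-1)^n}n\sin\frac{2\pi ny}\Delta,\qquad g^2=\frac{\Delta^2}{12}+\frac{\Delta^2}{\pi^2}\sum_{n\ge1}\frac{(-1)^n}{n^2}\cos\frac{2\pi ny}\Delta.$$
Averaging over a Gaussian centered at $x$ replaces $y$ by $x$ and multiplies the $n$th harmonic by $q^{n^2}$. Integration by parts gives $\langle(y-x)g\rangle=s^2\,d\langle g\rangle/dx$. Hence
$$|\langle g\rangle|\le\frac\Delta\pi\,\frac q{1-q},\qquad\left|\langle(y+g-x)^2\rangle-s^2-\frac{\Delta^2}{12}\right|\le\left(4s^2+\frac{\Delta^2}{\pi^2}\right)\frac q{1-q}.$$
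For a given prong, the two coordinates are independent. Averaging over prongs adds the covariance $C$, and taking the mean of $N$ spots gives Eq. (4.2).

## References

[1] E. Coleman, M. Freytsis, A. Hinzmann, M. Narain, J. Thaler, N. Tran and C. Vernieri, *The importance of calorimetry for highly-boosted jet substructure*, arXiv:1709.08705.

[2] A. Katz, M. Son and B. Tweedie, JHEP 03 (2011) 011, arXiv:1010.5253.

[3] S. Schaetzel and M. Spannowsky, Phys. Rev. D 89 (2014) 014007, arXiv:1308.0540.

[4] A. J. Larkoski, F. Maltoni and M. Selvaggi, JHEP 06 (2015) 032, arXiv:1503.03347.

[5] ATLAS collaboration, *Jet mass reconstruction with the ATLAS Detector in early Run 2 data*, ATLAS-CONF-2016-035.

[6] B. T. Elder and J. Thaler, *Aspects of track-assisted mass*, JHEP 03 (2019) 104, arXiv:1805.11109.

[7] Z. Han, M. Son and B. Tweedie, *Top-tagging at the energy frontier*, arXiv:1707.06741.

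[8] ATLAS collaboration, *Track assisted techniques for jet substructure*, ATL-PHYS-PUB-2018-012.

[9] ATLAS collaboration, Eur. Phys. J. C 81 (2021) 334, arXiv:2009.04986.

[10] S. Bressler, T. Flacke, Y. Kats, S. J. Lee and G. Perez, Phys. Lett. B 756 (2016) 137, arXiv:1506.02656.

[11] C.-H. Yeh et al., *Studies of granularity of a hadronic calorimeter for tens-of-TeV jets at a 100 TeV pp collider*, arXiv:1901.11146.

[12] F. A. Di Bello et al., *Towards a computer vision particle flow*, Eur. Phys. J. C 81 (2021) 107.

[13] CMS collaboration, *Full event interpretation with machine-learning-based particle-flow reconstruction in the CMS detector*, arXiv:2601.17554.

[14] W. Chung, *Calorimetry as inference: the information content of particle showers and the limits of energy measurement*, arXiv:2610.41894.

[15] R. K. Ellis, I. Hinchliffe, M. Soldate and J. J. van der Bij, Nucl. Phys. B 297 (1988) 221.

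[16] SLD collaboration, K. Abe et al., Phys. Rev. Lett. 80 (1998) 660.

[17] I. Kåsa, IEEE Trans. Instrum. Meas. 25 (1976) 8.

[18] J.-C. Deville and C.-E. Särndal, J. Am. Stat. Assoc. 87 (1992) 376.

[19] M. Tsang, R. Nair and X.-M. Lu, arXiv:1511.00552; M. Tsang, arXiv:1703.08833.

[20] H.-M. Chang, M. Procura, J. Thaler and W. J. Waalewijn, Phys. Rev. Lett. 111 (2013) 102002, arXiv:1303.6637.

[21] G. Grindhammer, M. Rudowicz and S. Peters, Nucl. Instrum. Meth. A 290 (1990) 469.

[22] Y. Wu and P. Yang, *Optimal estimation of Gaussian mixtures via denoised method of moments*, arXiv:1807.07237.

[23] A. B. Tsybakov, *Introduction to Nonparametric Estimation*, Springer (2009), Ch. 2.

[24] W. F. Sheppard, Proc. London Math. Soc. 29 (1898) 353.
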